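\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\op}{\operatorname}
\newcommand{\comb}{{\op{comb}}}
\newcommand{\CZ}{\op{CZ}}
\newcommand{\ind}{\op{ind}}
\newcommand{\co}{{\op{co}}}
\newcommand{\nc}{{\op{nc}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Reeb dynamics on convex polytopes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
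\maketitle

\begin{abstract}
Chaidez and Hutchings related polygonal Reeb orbits on a four-dimensional convex polytope without Lagrangian $2$-faces to Reeb orbits on its smoothings. We extend their correspondence, including Conley-Zehnder indices, to every convex polytope in $\R^{2n}$. If the polytope has $m$ facets, then Reeb orbits on its smoothings with rotation number at most $R$ subconverge to a polygon with at most $m\cdot\max(1,\lfloor 2R\rfloor-2)$ sides, each lying in a coisotropic face. The coefficient of $m$ is optimal for every $R\ge1$ and $n\ge 2$. In the other direction, for a polygonal orbit which meets only facets and symplectic faces of codimension two, we give a necessary and sufficient condition for it to survive smoothing.
\end{abstract}

\section{Introduction and main results}

The purpose of this paper is to describe the Reeb orbits of bounded index on the smoothings of an arbitrary convex polytope.

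\subsection{Review of the four-dimensional correspondence}

Fix $n\ge2$. Let $J$ be the standard complex structure on $\R^{2n}$, let $\omega(v,w)=\langle Jv,w\rangle$, and let $\lambda_0=\frac12\omega(z,dz)$. Throughout, $X\subset\R^{2n}$ is a convex polytope with $0\in\op{int}(X)$. For $\epsilon>0$, the boundary of its {\bf $\epsilon$-smoothing} is the $C^{1,1}$ convex hypersurface
\[
Y_\epsilon=\{z\in\R^{2n}\mid \op{dist}(z,X)=\epsilon\}.
\]
The Reeb vector field of $\lambda_0|_{Y_\epsilon}$ is a positive multiple of $Ju$, where $u$ is the outward unit normal. A {\bf Reeb orbit} is a closed orbit $\gamma$ of this vector field, possibly multiply covered, and its {\bf action} is $\A(\gamma)=\int_\gamma\lambda_0$. By $C^0$ convergence of loops we mean uniform convergence of suitable monotone parametrizations.

Suppose that $n=2$ and that no $2$-face of $X$ is Lagrangian. In this case Chaidez and Hutchings \cite[Thms.\ 1.11 and 1.12]{ch} proved two results. First, a nondegenerate polygonal orbit on $\partial X$ which avoids the edges is a limit of Reeb orbits on $Y_\epsilon$ with the same Conley-Zehnder index. Second, Reeb orbits on $Y_\epsilon$ with bounded rotation number subconverge as $\epsilon\to0$ to a polygonal orbit, whose number of sides is bounded in terms of the rotation number and of constants $c_F$ depending on the shape of $X$. The second result is what makes a computer search for orbits finite.

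Both hypotheses are restrictive. The rotation estimates in \cite{ch} use the quaternions, and their extension to higher dimensions is left open in \cite[Rem.\ 1.14]{ch}. The assumption on $2$-faces excludes all Lagrangian products of polygons, among them the counterexample to Viterbo's conjecture of Haim-Kislev and Ostrover \cite{hko}.

In higher dimensions, the closest results that we know are the following. Haim-Kislev showed that on any polytope, some closed characteristic of minimal action is a polygon using each facet direction at most once \cite[Thm.\ 1.5]{hk1}. She later showed that every action minimizer on a polytope moves, almost everywhere, in a facet direction or along a coisotropic face \cite{hk2}. Matijevi\'c \cite{mat} proved that Reeb dynamics is stable under approximation for general Lipschitz hypersurfaces of contact type; there the limits are solutions of a differential inclusion. Our concern is with orbits of any bounded index, and with showing that their limits are polygons with few sides.

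\subsection{Combinatorial Reeb orbits}

Faces of $X$ are understood to be closed and proper. {\bf Facets} and {\bf ridges} are faces of codimension one and two. For a face $F$, let $TF$ be its tangent space and let $P_F$ be the orthogonal projection onto $TF^\perp$. The normal cone $N_F^+\subset TF^\perp$ is generated by the outward unit normals $\nu_E$ of the facets $E\supset F$. For a unit vector $u$, let $F(u)$ be the face on which $\langle u,\cdot\rangle$ is maximal. Thus $u\in N_F^+$ if and only if $F\subset F(u)$.

A face $F$ is {\bf coisotropic} if $TF$ is coisotropic, or equivalently if $P_FJP_F=0$. Every facet is coisotropic, and so is every face containing a coisotropic face. A ridge is either symplectic or coisotropic.

\begin{definition}
A {\bf combinatorial Reeb orbit} is a closed oriented polygon $\gamma$ with sides $\Gamma_a=[p_{a-1},p_a]$, $a\in\Z/k$, such that
\[
p_a-p_{a-1}=\ell_aJu_a,\qquad \Gamma_a\subset F(u_a),\qquad u_a\ne u_{a+1},
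\]
for some $\ell_a>0$ and unit vectors $u_a$. We put $\A_\comb(\gamma)=\int_\gamma\lambda_0$ and $\ell(\gamma)=\sum_a\ell_a$. The orbit is {\bf Type 1} if each $E_a=F(u_a)$ is a facet and each corner $p_a$ lies in the relative interior of a symplectic ridge, which is then $G_a=E_a\cap E_{a+1}$.
\end{definition}

For a Type 1 orbit, $\Gamma_a$ reaches $E_{a+1}$ transversely from inside $X$, so
\begin{equation}
\label{eqn:positive}
\omega(u_a,u_{a+1})>0\quad\text{for all }a.
\end{equation}
The nearby Type 1 orbits have corners $p_a+x_a$, where $x$ is a small element of
\[
V(\gamma)=\Big\{x\in\bigoplus_aTG_a\;\Big|\;x_a-x_{a-1}\in\R Ju_a\text{ for all }a\Big\}.
\]

\begin{definition}
A Type 1 orbit $\gamma$ is {\bf nondegenerate} if $V(\gamma)=0$. It is {\bf balanced} if all nearby Type 1 orbits have the same Euclidean length, that is, if $\sum_a\langle x_a-x_{a-1},Ju_a\rangle=0$ for all $x\in V(\gamma)$.
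\end{definition}

In particular, nondegenerate orbits are balanced.

\subsection{Rotation numbers and the Conley-Zehnder index}

The {\bf rotation number} $\rho(\gamma)$ of a Reeb orbit on $Y_\epsilon$ is one half of its mean Conley-Zehnder index. We call $\gamma$ {\bf linearizable} if it is transverse to the strata where $Y_\epsilon$ is not smooth; in \S\ref{sec:flow} we define $\rho(\gamma)$ without this assumption. For a linearizable nondegenerate orbit, $|\CZ(\gamma)-2\rho(\gamma)|\le n-1$, so bounding $\rho$ amounts to bounding $\CZ$.

The combinatorial analogues are given by explicit formulas. Write $\ind_+$ and $\ind_-$ for the positive and negative indices of inertia of a quadratic or Hermitian form.

\begin{definition}
\label{def:comb}
Let $\gamma$ be any combinatorial Reeb orbit. For $\theta\in(0,2\pi)$, define a Hermitian form on $\C^k$ by
\begin{equation}
\label{eqn:M}
M_\theta(c)=\sum_{1\le a<b\le k}\omega(u_a,u_b)\Big(\op{Re}(c_a\bar c_b)+\cot(\theta/2)\op{Im}(c_a\bar c_b)\Big).
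\end{equation}
Let $q$ be the quadratic form $\sum_{a<b}\omega(u_a,u_b)c_ac_b$ on $\{c\in\R^k\mid\sum_ac_au_a=0\}$. Define
\[
\rho_\comb(\gamma)=\frac1{4\pi}\int_0^{2\pi}\ind_+(M_\theta)\,d\theta,\qquad \CZ_\comb(\gamma)=n+\ind_+(q).
\]
\end{definition}

The form $q$ is twice the symplectic area of a closed polygon with sides $c_aJu_a$. It is the form that is maximized in Haim-Kislev's formula for the minimal action \cite{hk1}.

\subsection{Smooth-combinatorial correspondence}

Our first theorem determines exactly which Type 1 orbits survive smoothing.

\begin{theorem}
\label{thm:cs}
(proved in \S\ref{sec:cs})
Let $X\subset\R^{2n}$ be a convex polytope, and let $\gamma$ be a Type 1 combinatorial Reeb orbit.
\begin{itemize}
\item[\emph{(i)}] If $\gamma$ is a $C^0$ limit of Reeb orbits on $Y_{\epsilon_j}$ with $\epsilon_j\to0$, then $\gamma$ is balanced.
\item[\emph{(ii)}] If $\gamma$ is balanced, then for all small $\epsilon>0$ there are Reeb orbits $\gamma_\epsilon$ on $Y_\epsilon$ which converge to $\gamma$ in $C^0$ and satisfy
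\[
\A(\gamma_\epsilon)=\A_\comb(\gamma)+\ell(\gamma)\epsilon+C\epsilon^2
\]
for some constant $C$.
\item[\emph{(iii)}] There is a $C^0$ neighborhood of $\gamma$ in which, for small $\epsilon$, every Reeb orbit on $Y_\epsilon$ is linearizable and has rotation number $\rho_\comb(\gamma)$. If $\gamma$ is nondegenerate, then $\gamma_\epsilon$ is the only such orbit, it is nondegenerate, and $\CZ(\gamma_\epsilon)=\CZ_\comb(\gamma)$.
\end{itemize}
\end{theorem}

For nondegenerate $\gamma$, the existence of $\gamma_\epsilon$ in higher dimensions, without the statement about indices, was already noted in \cite[Rem.\ 1.14]{ch}. The role of Euclidean length as the first variation of the action goes back to \cite{ao}. Unbalanced orbits do occur; see Example~\ref{ex:unbalanced}.

Our main result goes in the other direction. Define
\[
N(R)=\max\big(1,\lfloor2R\rfloor-2\big).
\]

\begin{theorem}
\label{thm:sc}
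(proved in \S\ref{sec:sc})
Let $X\subset\R^{2n}$ be a convex polytope with $m$ facets. Let $\epsilon_j\to0$, and let $\gamma_j$ be a Reeb orbit on $Y_{\epsilon_j}$ with $\rho(\gamma_j)\le R$. Then there are a subsequence and a combinatorial Reeb orbit $\gamma$ such that:
\begin{itemize}
\item[\emph{(i)}] $\gamma_j\to\gamma$ in $C^0$.
\item[\emph{(ii)}] $\A(\gamma_j)\to\A_\comb(\gamma)$.
\item[\emph{(iii)}] Each face $F(u_a)$ is coisotropic, and each corner $p_a$ lies in a face which is not coisotropic.
\item[\emph{(iv)}] $\rho_\comb(\gamma)\le\liminf_j\rho(\gamma_j)$. If $\gamma$ is Type 1, then $\gamma_j$ is linearizable and $\rho(\gamma_j)=\rho_\comb(\gamma)$ for large $j$. If moreover $\gamma$ is nondegenerate, then $\gamma_j$ is nondegenerate and $\CZ(\gamma_j)=\CZ_\comb(\gamma)$ for large $j$.
\item[\emph{(v)}] $\gamma$ has at most $N(R)\,m$ sides.
\end{itemize}
\end{theorem}

If all ridges are symplectic, then the facets are the only coisotropic faces. When also $n=2$, part (iii) says that $\gamma$ is Type 1 or Type 2 in the language of \cite{ch}. Part (v) is new even in that case, since it does not depend on the shape of $X$. Its coefficient cannot be lowered for any $n$ or $R$:

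\begin{theorem}
\label{thm:sharp}
(proved in \S\ref{sec:sharp})
Let $n\ge2$ and $R\ge1$, and put $N=N(R)$. For every sufficiently large $m$, there is a convex polytope in $\R^{2n}$ with $m$ facets, carrying a Type 1 orbit with at least $N(m-2N-4n)$ sides which is a $C^0$ limit of Reeb orbits on $Y_\epsilon$ with rotation number at most $R$.
\end{theorem}

\begin{corollary}
Let $\mathcal O$ be the set of combinatorial Reeb orbits with $\rho_\comb\le R$ which satisfy (iii) and (v) in Theorem~\ref{thm:sc}. Suppose that all of them are Type 1 and nondegenerate. Then for small $\epsilon$, the map $\gamma\mapsto\gamma_\epsilon$ is a bijection from $\mathcal O$ to the set of Reeb orbits on $Y_\epsilon$ with $\rho\le R$, and it preserves rotation numbers and Conley-Zehnder indices.
\end{corollary}

\begin{proof}
A nondegenerate Type 1 orbit is determined by its sequence of facets, so $\mathcal O$ is finite. By Theorem~\ref{thm:cs}, for small $\epsilon$ the map is defined, is injective, and preserves the indices. If it missed an orbit on $Y_{\epsilon_j}$ for a sequence $\epsilon_j\to0$, then Theorem~\ref{thm:sc} would contradict the uniqueness in Theorem~\ref{thm:cs}(iii).
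\end{proof}

\begin{remark}
For orbits which are not Type 1, Theorem~\ref{thm:sc} gives necessary conditions for being a limit, and we do not prove a sufficient one. Such limits exist, and for them the inequality in (iv) can be strict; see Example~\ref{ex:lagrangian}.
\end{remark}

\subsection*{The rest of the paper}

In \S\ref{sec:smoothings} we show that the rotation number controls the time spent over non-coisotropic faces. In \S\ref{sec:type1} we compute the indices of Type 1 orbits and prove Theorem~\ref{thm:cs}. In \S\ref{sec:sc} we prove Theorem~\ref{thm:sc}. The idea is to pass to the limit in the second variation of Clarke's dual action functional \cite{clarke,ekeland}. The sides lying in a common facet span a null subspace of the limiting form, and the dimension of this subspace is bounded by the index. Examples are given in \S\ref{sec:examples}, and the appendix states the index theory that we use.

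\section{Reeb dynamics on smoothings of polytopes}
\label{sec:smoothings}

\subsection{The flow and its linearization}
\label{sec:flow}

Each $z\in Y_\epsilon$ can be written as $z=y+\epsilon u$, where $y$ is the nearest point of $X$ and $u$ is the outward unit normal. Here $y\in F(u)$, and $y$ and $u$ are Lipschitz functions of $z$. We parametrize a Reeb orbit $\gamma$ as a $T$-periodic orbit of the Hamiltonian $H=\frac12\op{dist}(\cdot,X)^2$, so that $z'=\epsilon Ju$. Define
\[
S(t)=P_{F(u(t))}.
\]

\begin{lemma}
\label{lem:u}
We have $u'=SJu$ almost everywhere. In particular $|u'|\le1$, and $u'=0$ at almost every time at which $F(u)$ is coisotropic.
\end{lemma}

\begin{proof}
On the set of times where $F(u)=F$, we have $y\in F$ and $u\in TF^\perp$. Hence $y'\in TF$ and $u'\in TF^\perp$ almost everywhere on this set. Applying $P_F$ to $y'+\epsilon u'=\epsilon Ju$ gives $u'=P_FJu=P_FJP_Fu$.
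\end{proof}

Let $\Phi(t)\in\op{Sp}(2n)$ solve $\Phi'=JS\Phi$ with $\Phi(0)=1$. We define
\[
\rho(\gamma)=\tfrac12\widehat\mu(\Phi|_{[0,T]}),
\]
where $\widehat\mu$ is the mean index. This and the indices $\mu_\theta$ are reviewed in Appendix~\ref{app}.

On the interior of $F+N_F^+$, the Hessian of $H$ is $P_F$. So if $\gamma$ is linearizable, then $\Phi$ is the linearized Hamiltonian flow. In all cases, Lemma~\ref{lem:u} shows that $\Phi(t)$ sends $Ju(0)$ to $Ju(t)$, and hence $u(0)^\perp$ to $u(t)^\perp$. It therefore induces a path $\Phi_\xi$ on the contact structure $\xi\cong u^\perp/\R Ju$, which we trivialize over a disk in $Y_\epsilon$ spanning $\gamma$. Nondegeneracy and $\CZ(\gamma)$ refer to $\Phi_\xi$.

Adjoining $z/\langle z,u\rangle$ and $Ju$ to the trivialization of $\xi$ gives a symplectic frame of $\R^{2n}$ which extends over the disk. In this frame $\Phi$ is block triangular, with diagonal blocks $1,\Phi_\xi,1$. Scaling the two added vectors by reciprocal factors deforms $\Phi$ to $1\oplus\Phi_\xi$ without changing its eigenvalues. By (I1) and (I3),
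\begin{equation}
\label{eqn:transverse}
\mu_\theta(\Phi)=\mu_\theta(\Phi_\xi),\qquad \widehat\mu(\Phi)=\widehat\mu(\Phi_\xi).
\end{equation}

\begin{remark}
For $n=2$ and linearizable $\gamma$, our $\rho$ is thus the rotation number of \cite{ch}. For other orbits, \cite[\S5.4]{ch} uses the one-sided derivative of the flow. This replaces $S(t)$ by projections $P_G$ with $G\subset F(u(t))$, which satisfy $P_G\ge S(t)$. By Sturm comparison \cite{arnold}, the resulting number is at least our $\rho$. So the hypothesis of Theorem~\ref{thm:sc} is no stronger than the one in \cite{ch}.
\end{remark}

\subsection{A lower bound on the rotation number}

The next lemma replaces the quaternionic estimates of \cite[\S5.5]{ch}. A different comparison between rotation and the Hessian in higher dimensions appears in \cite{ce}.

\begin{lemma}
\label{lem:time}
There is a constant $C$, depending only on $X$, with the following property. Let $\gamma$ be a Reeb orbit on $Y_\epsilon$ with $\epsilon\le1$, and let $T_\nc$ be the measure of the set of $t\in[0,T]$ for which $F(u(t))$ is not coisotropic. Then
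\[
T_\nc+\epsilon T\le C\rho(\gamma).
\]
\end{lemma}

\begin{proof}
For a Lagrangian subspace $L$ with orthonormal basis $v_1,\ldots,v_n$, write $\op{tr}_LS=\sum_l\langle Sv_l,v_l\rangle$. If $\op{tr}_LP_F=0$, then $L\subset TF$, so $F$ is coisotropic. By compactness of the Lagrangian Grassmannian, there is $\delta>0$ such that $\op{tr}_LP_F\ge\delta$ for all $L$ and all non-coisotropic $F$.

Let $L(t)=\Phi(t)L$. The argument of the complex determinant of a basis of $L(t)$ has derivative $\sum_l\langle JSv_l,Jv_l\rangle=\op{tr}_{L(t)}S\ge0$. By (I4), we get $2\pi\rho(\gamma)\ge\delta T_\nc$. Finally, by Lemma~\ref{lem:u},
\[
\epsilon T=\int_0^T\langle z',Ju\rangle\,dt=-\int_0^T\langle z,Ju'\rangle\,dt\le T_\nc\max|z|.\qedhere
\]
\end{proof}

\section{Type 1 combinatorial Reeb orbits}
\label{sec:type1}

\subsection{Computing the indices}

Extend $J$ and the projections complex linearly to $\C^{2n}=\R^{2n}\otimes\C$. Extend $\langle\cdot,\cdot\rangle$ and $\omega$ to be linear in the first variable and antilinear in the second. Note that $\omega(x,Jy)=\langle x,y\rangle$, and that $\omega$ vanishes on the complex line spanned by a real vector.

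Let $\theta\in(0,2\pi)$. Given a period $T$, a function $\eta:\R\to\C^{2n}$ is {\bf twisted} if $\eta(t+T)=e^{i\theta}\eta(t)$. A locally integrable twisted function has a unique twisted primitive. On twisted paths, the form
\[
B(\eta,\zeta)=\int_0^T\omega(\eta,\zeta')\,dt
\]
is Hermitian, and it can be computed over any period. If $S(t)$ is a periodic family of orthogonal projections generating $\Phi$, then Lemma~\ref{lem:dual} says that $\mu_\theta(\Phi)$ is the negative index of
\begin{equation}
\label{eqn:Q}
Q_\theta(\eta)=\int_0^T|\eta'|^2dt-B(\eta,\eta)
\end{equation}
on the space of twisted $H^1$ paths with $\eta'(t)\in JS(t)\C^{2n}$ almost everywhere.

Given $c\in\C^k$, there is a unique twisted polygon $\eta_c$ with consecutive sides $c_aJu_a$. Its vertices are
\[
o_{a-1}=\frac{e^{i\theta}\sum_{b<a}c_bJu_b+\sum_{b\ge a}c_bJu_b}{e^{i\theta}-1},
\]
and substituting them gives
\begin{equation}
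\label{eqn:BM}
B(\eta_c,\eta_c)=\sum_a\omega(o_{a-1},o_a-o_{a-1})=M_\theta(c).
\end{equation}

Now let $u_1,\ldots,u_k$ be any cyclic sequence of unit vectors satisfying \eqref{eqn:positive}. Let $\Pi_a=\op{span}(u_a,u_{a+1})$, and let $P_a$ be the orthogonal projection onto $\Pi_a$. Let $\alpha_a\in(0,\pi)$ be the angle between $u_a$ and $u_{a+1}$. On $\Pi_a$, the form $\omega$ is $\kappa_a>0$ times the area form. So the equation $u'=P_aJu$ rotates $u_a$ to $u_{a+1}$ in time $\tau_a=\alpha_a/\kappa_a$.

Given $T_1,\ldots,T_k>0$, define the {\bf model path} $\Phi$ as follows: for $a=1,\ldots,k$ in turn, let $S$ be the projection onto $\R u_a$ for time $T_a$ (a ``side''), and then $P_a$ for time $\tau_a$ (a ``corner''). Put $W_a=u_a^\perp/\R Ju_a$. By \eqref{eqn:positive}, the quotient maps give symplectic isomorphisms $W_a\cong\Pi_a^\perp\cong W_{a+1}$. Their composition is the {\bf return map} $A:W_1\to W_1$.

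The model flow fixes $u_a^\perp$ pointwise during a side. During a corner, it fixes $\Pi_a^\perp$ pointwise and takes $Ju_a$ to $Ju_{a+1}$. Hence $\Phi(T)$ fixes $Ju_1$ and induces $A$ on $W_1$. In particular, its eigenvalues are $1,1$ and those of $A$.

\begin{proposition}
\label{prop:model}
If $e^{i\theta}\neq 1$ is not an eigenvalue of $A$, then the model path has $\mu_\theta(\Phi)=\ind_+(M_\theta)$. Consequently $\widehat\mu(\Phi)=2\rho_\comb$.
\end{proposition}

\begin{proof}
By (I1), $\mu_\theta(\Phi)$ does not depend on the $T_a$. Parametrize $\eta_c$ to be affine during the sides and constant during the corners. Then $Q_\theta(\eta_c)=\sum_a|c_a|^2/T_a-M_\theta(c)$. Taking the $T_a$ large shows that $\mu_\theta(\Phi)\ge\ind_+(M_\theta)$.

For the reverse inequality, let $\eta$ be in the domain of $Q_\theta$. During corner $a$, it moves parallel to $J\Pi_a\otimes\C$. So there is a unique point $o_a$ such that $\zeta_a=\eta-o_a$ lies in $\C Ju_a$ at the start of this corner and in $\C Ju_{a+1}$ at its end. During side $a$, the path moves parallel to $\C Ju_a$. Hence the $o_a$ are the vertices of a twisted polygon $\eta_c$, where $c$ depends linearly on $\eta$. Splitting $B(\eta,\eta)$ into sides and corners and using \eqref{eqn:BM}, we find
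\[
Q_\theta(\eta)=-M_\theta(c)+\int_{\text{sides}}|\eta'|^2+\sum_a\int_{\text{corner }a}\big(|\zeta_a'|^2-\omega(\zeta_a,\zeta_a')\big).
\]

We claim that each corner integral is nonnegative. Let $J_a$ be the positive quarter turn of the plane $J\Pi_a$, so that $\omega=\kappa_a\langle J_a\cdot,\cdot\rangle$ there. With the boundary conditions satisfied by $\zeta_a$, the operator $D=-J_a\,d/dt$ is self-adjoint, and its eigenvalues are $(\alpha_a+\pi l)/\tau_a$ for $l\in\Z$. None of these lies in $(0,\kappa_a)$, because $\alpha_a<\pi$. The corner integral equals $\|D\zeta_a\|^2-\kappa_a\langle\zeta_a,D\zeta_a\rangle_{L^2}$, so the claim follows.

Thus $Q_\theta(\eta)\ge-M_\theta(c)$, which gives $\mu_\theta(\Phi)\le\ind_+(M_\theta)$. The last assertion follows from (I3).
\end{proof}

\begin{lemma}
\label{lem:cz}
If $\gamma$ is a nondegenerate Type 1 orbit, then $\ind_+(M_\theta)=\CZ_\comb(\gamma)$ for all small $\theta>0$.
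\end{lemma}

\begin{proof}
The $u_a$ span $\R^{2n}$, since a vector orthogonal to all of them gives a constant element of $V(\gamma)$.

Next, $q$ is nondegenerate. Indeed, if $\sum_ac_au_a=0$, then the derivative of the polynomial defining $q$ with respect to $c_a$ is $2\langle\sum_{b<a}c_bJu_b,u_a\rangle$. If $c$ is in the kernel of $q$, then by Lagrange multipliers there is $x_0\in\R^{2n}$ with $\langle x_0+\sum_{b<a}c_bJu_b,u_a\rangle=0$ for all $a$. The vectors $x_a=x_0+\sum_{b\le a}c_bJu_b$ then form an element of $V(\gamma)$, so $c=0$.

The coefficient of $\cot(\theta/2)$ in \eqref{eqn:M} is $\frac1{2i}\omega(v,v)$, where $v=\sum_ac_au_a$. This form has signature $(n,n)$ and kernel $\{v=0\}$. On this kernel, $M_\theta$ is the Hermitian extension of $q$. Since $\cot(\theta/2)\to\infty$ as $\theta\to0$, we get $\ind_+(M_\theta)=n+\ind_+(q)$ for small $\theta$.
\end{proof}

\subsection{From combinatorial to smooth Reeb orbits}
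\label{sec:cs}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
\emph{Step 1.} We reduce to a linear system, following \cite[\S5.2, \S6.1]{ch}. Near an interior point of $\Gamma_a$, the hypersurface $Y_\epsilon$ is $E_a+\epsilon u_a$, and the flow is linear in the direction $Ju_a$. Near $p_a$, a trajectory passes from this piece to the piece over $G_a$, where $S=P_a$. It stays there for time $\tau_a$, and then leaves along $E_{a+1}+\epsilon u_{a+1}$. Meanwhile $y$ moves by $\epsilon b_a$, where
\[
b_a=\int_0^{\tau_a}(1-P_a)Ju\,dt=J\int_0^{\tau_a}u\,dt+u_a-u_{a+1}\in TG_a
\]
is independent of $\epsilon$ and of the trajectory.

Thus for small $\epsilon$, any Reeb orbit sufficiently $C^0$ close to $\gamma$ passes over $E_1,G_1,\ldots,E_k,G_k$ in order. Write the point at which $y$ enters $G_a$ as $p_a+\epsilon x_a$, with $x_a\in TG_a$. Then
\begin{equation}
\label{eqn:linear}
x_a-x_{a-1}-b_{a-1}\in\R Ju_a\quad\text{for all }a.
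\end{equation}
This system does not involve $\epsilon$. Conversely, a fixed solution defines a Reeb orbit $\gamma_\epsilon$ for all small $\epsilon$.

\emph{Step 2.} We show that \eqref{eqn:linear} is solvable if and only if $\gamma$ is balanced. The map
\[
\bigoplus_aTG_a\longrightarrow\bigoplus_aW_a,\qquad x\longmapsto([x_a-x_{a-1}])_a,
\]
has kernel $V(\gamma)$, and its domain and target have the same dimension. For $v\in V(\gamma)$ we have $[v_a]=[v_{a-1}]$ in $W_a$, so the functional $\sum_a\omega([v_a],\cdot)$ vanishes on the image. By counting dimensions, these functionals cut out the image. Hence \eqref{eqn:linear} is solvable if and only if $\sum_a\omega(v_a,b_a)=0$ for all $v\in V(\gamma)$. Write $v_a-v_{a-1}=c_aJu_a$. Since $v_a\perp\Pi_a$,
\[
\sum_a\omega(v_a,b_a)=\sum_a\omega(v_a,u_a-u_{a+1})=\sum_a\omega(v_a-v_{a-1},u_a)=-\sum_ac_a.
\]
This proves (i) and the existence statement in (ii).

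\emph{Step 3.} The orbits given by a fixed solution can be parametrized as $\gamma+\epsilon\zeta$, where $\gamma$ pauses at its corners and $\zeta$ is a fixed Lipschitz loop. Along $\Gamma_a$ we have $\omega(\zeta,Ju_a)=\langle\zeta,u_a\rangle=1$. So the action is a quadratic polynomial in $\epsilon$ with linear coefficient $\int\omega(\zeta,\gamma')=\ell(\gamma)$. This completes (ii).

Each orbit in Step 1 is linearizable, and its path $\Phi$ is a model path. Its rotation number is therefore $\rho_\comb(\gamma)$ by Proposition~\ref{prop:model}. If $V(\gamma)=0$, then \eqref{eqn:linear} has a unique solution, and $\gamma_\epsilon$ is nondegenerate because $\ker(A-1)\cong V(\gamma)$. Its index is $\CZ_\comb(\gamma)$ by (I3), \eqref{eqn:transverse}, Proposition~\ref{prop:model}, and Lemma~\ref{lem:cz}.
\end{proof}

\section{From smooth to combinatorial Reeb orbits}
\label{sec:sc}

This section proves Theorem~\ref{thm:sc}. Put $\iota=\lfloor2R\rfloor$. We write $\sum_\co$ and $\sum_\nc$ for sums over the coisotropic and the non-coisotropic faces.

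\subsection{The limiting curve}

Let $z_j,u_j,\Phi_j$ be the data of \S\ref{sec:flow} for $\gamma_j$. We use a new parameter $s\in\R/\Z$, which keeps track of both the motion of $z_j$ and the turning of $u_j$. It is defined by $\sigma_j\,ds=\epsilon_j\,dt$ when $F(u_j)$ is coisotropic, and by $\sigma_j\,ds=dt$ otherwise. The normalizing constants $\sigma_j$ are bounded by Lemma~\ref{lem:time}. Let $w_F^j$ be $\sigma_j$ times the indicator function of $\{s\mid F(u_j(s))=F\}$. By Lemma~\ref{lem:u},
\[
\frac{dz_j}{ds}=\Big(\sum_\co w_F^j+\epsilon_j\sum_\nc w_F^j\Big)Ju_j,\qquad \frac{du_j}{ds}=\sum_\nc w_F^jP_FJu_j.
\]
Pass to a subsequence so that $z_j\to z$ and $u_j\to u$ uniformly, and $w_F^j\to w_F\ge0$ weak-$*$ in $L^\infty$. Then $z(s)\in F(u(s))$ for all $s$, and
\begin{equation}
\label{eqn:limit}
z'=\sum_\co w_FJu,\qquad u'=\sum_\nc w_FP_FJu.
\end{equation}
Each point of the essential support $\op{supp}w_F$ is a limit of points at which $F(u_j)=F$. Hence
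\begin{equation}
\label{eqn:support}
s\in\op{supp}w_F\quad\Longrightarrow\quad z(s)\in F\subset F(u(s)).
\end{equation}
Since $z_j'\to z'$ weak-$*$, the actions $\A(\gamma_j)$ converge to
\[
\A=\frac12\int_0^1\omega(z,z')\,ds=\frac12\int_0^1\langle z,u\rangle|z'|\,ds.
\]
Here $\langle z,u\rangle>0$ because $0\in\op{int}(X)$. If $z$ were a constant $p$, then $\langle p,u_j\rangle$ would be positive everywhere for large $j$, contradicting $\int u_j\,dt=0$. So $z$ is nonconstant and $\A>0$.

\subsection{The limiting index form}

Let $\mathcal F_\theta$ be the space of tuples $f=(f_F)$, indexed by the faces, of bounded measurable twisted functions $f_F:\R\to TF^\perp\otimes\C$. The period is now $1$, and we specify such functions by their values over one period. Let $\eta_f$ be the twisted primitive of $J\sum_Fw_Ff_F$. Define a Hermitian form on $\mathcal F_\theta$ by
\[
Q^\infty_\theta(f,g)=\int_0^1\sum_\nc w_F\langle f_F,g_F\rangle\,ds-B(\eta_f,\eta_g).
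\]
Coisotropic faces do not contribute to the first term.

\begin{lemma}
\label{lem:lsc}
For almost every $\theta$, we have $\ind_-(Q^\infty_\theta)\le\liminf_j\mu_\theta(\Phi_j)$. Moreover, $\ind_-(Q_\theta^\infty)\le\iota$ for infinitely many $\theta$.
\end{lemma}

\begin{proof}
Discard the countably many $\theta$ for which some $\mu_\theta(\Phi_j)$ is undefined. Given $f$, let $\eta_f^j$ be the twisted primitive of $J\sum_Fw_F^jf_F$. As a function of $t$, it lies in the domain of the form \eqref{eqn:Q} for $\gamma_j$, and the value of that form on it is
\[
\int_0^1\Big(\epsilon_j\sum_\co w_F^j|f_F|^2+\sum_\nc w_F^j|f_F|^2\Big)ds-B(\eta_f^j,\eta_f^j).
\]
This converges to $Q_\theta^\infty(f,f)$, because $\eta_f^j\to\eta_f$ uniformly and the derivatives converge weak-$*$. Negative definiteness on a finite-dimensional space is an open condition, so Lemma~\ref{lem:dual} gives the first assertion. By Fatou's lemma and (I3),
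\begin{equation}
\label{eqn:fatou}
\frac1{2\pi}\int_0^{2\pi}\liminf_j\mu_\theta(\Phi_j)\,d\theta\le2\liminf_j\rho(\gamma_j)<\iota+1.
\end{equation}
The integrand takes values in $\Z\cup\{\infty\}$, so it is at most $\iota$ on a set of positive measure.
\end{proof}

Let $\Sigma$ be the union of the closed sets $\op{supp}w_F$ over coisotropic $F$. A {\bf chain} is a sequence $s_1<\cdots<s_k<s_{k+1}=s_1+1$ in $\Sigma$ such that $u(s_a)\ne u(s_{a+1})$ for $a=1,\ldots,k$. From now on, $u_a$ denotes $u(s_a)$.

A real vector $d\in TF(u_a)^\perp$ is {\bf active at $a$} if $P_GJd\ne0$ for some non-coisotropic face $G$ with $\int_{s_a}^{s_{a+1}}w_G>0$. The vector $u_a$ is active at $a$. Otherwise the constant $u_a$ would solve the linear equation for $u$ in \eqref{eqn:limit} on $[s_a,s_{a+1}]$, and uniqueness would give $u_{a+1}=u_a$. Since $u_a$ is a linear combination of the normals of the facets containing $F(u_a)$, we can choose a facet
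\[
E(a)\supset F(u_a)\quad\text{such that $\nu_{E(a)}$ is active at $a$.}
\]
We say that $a$ is {\bf assigned} to $E(a)$.

Given a chain and active vectors $d_1,\ldots,d_k$, we define {\bf jumps} $e_1,\ldots,e_k\in\mathcal F_\theta$ as follows. Choose a face $G_a$ showing that $d_a$ is active, and a compact interval $K_a\subset(s_a,s_{a+1})$ with $\int_{K_a}w_{G_a}>0$. Put $K_0=K_k-1$. Choose an open interval $I_a\ni s_a$ lying between $K_{a-1}$ and $K_a$, and a coisotropic face $F_a$ with $s_a\in\op{supp}w_{F_a}$. By \eqref{eqn:support}, we have $d_a\in TF_a^\perp$. Let $e_a$ have $F_a$ component $d_a\mathbf 1_{I_a}/\int_{I_a}w_{F_a}$, extended as a twisted function, and all other components zero.

The path $\eta_{e_a}$ takes values in $\C Jd_a$. It increases by $Jd_a$ across $I_a$, and is locally constant away from the translates of $I_a$. In particular,
\begin{equation}
\label{eqn:null}
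\omega(d_a,d_b)=0\quad\Longrightarrow\quad Q_\theta^\infty(e_a,e_b)=0.
\end{equation}

\begin{lemma}
\label{lem:count}
Given a chain and active vectors, there is $\theta\in(0,2\pi)$ with the following property. Let $Z\subset\op{span}(e_1,\ldots,e_k)$ be a subspace on which $Q_\theta^\infty$ vanishes. Let $U\subset\mathcal F_\theta$ be a finite-dimensional negative definite subspace which is $Q_\theta^\infty$-orthogonal to $Z$. Then
\[
\dim Z+\dim U\le\iota.
\]
\end{lemma}

\begin{proof}
Put $n_a=P_{G_a}Jd_a$, so that $\langle Jd_a,n_a\rangle=|n_a|^2>0$. Let $\pi_a$ be the projection onto $n_a^\perp$ along $Jd_a$. By Lemma~\ref{lem:lsc}, we can choose $\theta$ such that $\ind_-(Q_\theta^\infty)\le\iota$ and $e^{i\theta}$ is not an eigenvalue of $\pi_k\cdots\pi_1$.

Suppose that $f=\sum_ac_ae_a$ is in the kernel of $Q_\theta^\infty$. The path $\eta_f$ has a constant value $x_a$ on $K_a$, where $x_a=x_{a-1}+c_aJd_a$ and $x_k=e^{i\theta}x_0$. Pairing $f$ with the tuple whose only nonzero component is $g_{G_a}=n_a\mathbf 1_{K_a}$ gives $\langle x_a,n_a\rangle=0$. Thus $x_a=\pi_ax_{a-1}$ for $a=1,\ldots,k$. By the choice of $\theta$ we get $x_0=0$, and then all the $x_a$ and $c_a$ vanish.

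So $Z$ meets the kernel of $Q_\theta^\infty$ trivially. We have an orthogonal splitting $\mathcal F_\theta=U\oplus U^\perp$ with respect to $Q_\theta^\infty$, and $Z\subset U^\perp$. It follows that $Z$ lies in an orthogonal sum of $\dim Z$ hyperbolic planes in $U^\perp$. Hence $\ind_-(Q_\theta^\infty)\ge\dim Z+\dim U$.
\end{proof}

\subsection{The limit is a polygon}

\begin{proof}[Proof of Theorem~\ref{thm:sc}(i)--(iv)]
Given a chain, take $d_a=\nu_{E(a)}$. By \eqref{eqn:null}, the form $Q_\theta^\infty$ vanishes on the span of the jumps assigned to any one facet. By Lemma~\ref{lem:count} with $U=0$, there are at most $\iota$ such jumps. So every chain has $k\le m\iota$.

Since $z$ is closed and nonconstant, \eqref{eqn:limit} shows that $u$ is not constant on $\Sigma$. Hence chains exist, and we take one with $k$ maximal. On $\Sigma\cap[s_a,s_{a+1}]$, the function $u$ takes only the values $u_a$ and $u_{a+1}$, since otherwise we could add a point to the chain. The points with the first value all precede those with the second, since otherwise we could add two points. Thus $\Sigma$ is a union of $k$ consecutive compact blocks, separated by open intervals, with $u=u_a$ on block $a$.

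By \eqref{eqn:limit}, $z$ is constant between blocks, and over block $a$ it traverses a segment $\Gamma_a$ of positive length in the direction $Ju_a$. This segment lies in $F(u_a)$, which is coisotropic by \eqref{eqn:support}. Between two blocks $u$ changes, so some non-coisotropic face $G$ has $w_G\not\equiv0$ there. By \eqref{eqn:support}, the corresponding corner lies in $G$. Therefore $z$ parametrizes a combinatorial Reeb orbit $\gamma$ satisfying (i), (ii), and (iii).

Now take $d_a=u_a$. For $f=\sum_ac_ae_a$, the path $\eta_f$ parametrizes the twisted polygon $\eta_c$, so $Q_\theta^\infty(f,f)=-M_\theta(c)$ by \eqref{eqn:BM}. Hence $\ind_+(M_\theta)\le\ind_-(Q_\theta^\infty)$ for every $\theta$. Lemma~\ref{lem:lsc} and \eqref{eqn:fatou} give the inequality in (iv). The rest of (iv) follows from Theorem~\ref{thm:cs}(iii).
\end{proof}

\subsection{The optimal bound on the number of sides}

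To improve the bound $m\iota$, we construct negative directions from the orbit itself. Choose the chain so that $z(s_a)$ is the midpoint of $\Gamma_a$. This is possible because $z$ is locally constant off $\Sigma$.

Let $h_a\in\mathcal F_\theta$ have $F$ component $P_Fu$ on $[s_a,s_a+1)$ for coisotropic $F$, and all other components zero. Then $\eta_{h_a}=z-z(s_a)$ on $[s_a,s_a+1]$, so
\[
Q_\theta^\infty(h_a,h_a)=-2\A<0.
\]
By \eqref{eqn:support}, the function $\langle z,d_b\rangle$ is constant on $\op{supp}w_{F_b}$. Therefore
\begin{equation}
\label{eqn:he}
Q_\theta^\infty(h_a,e_b)=-\langle z(s_b)-z(s_a),d_b\rangle\quad\text{for }a\le b.
\end{equation}
For $a>b$, the right hand side is multiplied by $e^{-i\theta}$.

For $a\ne b$, let $\gamma_{ab}$ be the oriented arc of $\gamma$ from the midpoint of $\Gamma_a$ to the midpoint of $\Gamma_b$. Let $\A_{ab}$ be the action of this arc closed up by a chord. Then $\A_{ab}+\A_{ba}=\A$. If $a<b$, then $\eta_{h_b}'$ equals $e^{-i\theta}z'$ on $[s_a,s_b]$ and $z'$ on $[s_b,s_a+1]$. Hence
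\begin{equation}
\label{eqn:hh}
Q_\theta^\infty(h_a,h_b)=-2\big(e^{i\theta}\A_{ab}+\A_{ba}\big)\quad\text{for }a<b.
\end{equation}
We call $\gamma_{ab}$ {\bf flat} if $\A_{ab}=0$. The {\bf sides of} $\gamma_{ab}$ are $\Gamma_a,\Gamma_{a+1},\ldots,\Gamma_b$.

\begin{lemma}
\label{lem:flat}
We have $\A_{ab}\ge0$. If $\gamma_{ab}$ is flat, then $\Gamma_c\subset F(u_{c'})$ for any two sides $\Gamma_c,\Gamma_{c'}$ of $\gamma_{ab}$.
\end{lemma}

\begin{proof}
The action of any arc of $\gamma$, closed up by a chord, is $\frac12\int\langle z-p,u\rangle|z'|\,ds$, where $p$ can be taken to be either endpoint. The integrand is nonnegative, since $p\in X$ and $z\in F(u)$. So this action is nonnegative, and it does not increase when the arc is shortened at either end.

If $\gamma_{ab}$ is flat, then any point $p$ on it divides it into two arcs of action zero. The integrand then vanishes on both, so $p\in F(u_{c'})$ for every side $\Gamma_{c'}$ of $\gamma_{ab}$. Finally, a face containing the midpoint of $\Gamma_c$ contains all of $\Gamma_c$.
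\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}(v)]
Suppose that $k>m\max(1,\iota-2)$. Then the set $\mathcal I$ of indices assigned to some facet $E$ has $|\mathcal I|\ge\max(2,\iota-1)$. We derive a contradiction in two steps.

\emph{Step 1.} We show that the $\Gamma_a$ with $a\in\mathcal I$ are all sides of a single flat arc.

Take $d_a=\nu_{E(a)}$ for all $a$, and take $\theta$ from Lemma~\ref{lem:count}. The form vanishes on $Z=\op{span}\{e_a\mid a\in\mathcal I\}$. Since $z(s_a)\in E$ for $a\in\mathcal I$, equation \eqref{eqn:he} shows that $Z$ is orthogonal to $\op{span}\{h_a\mid a\in\mathcal I\}$. As $\dim Z\ge\iota-1$, the latter span contains no negative definite plane. This has two consequences.

First, for distinct $a,b\in\mathcal I$, one of $\gamma_{ab}$ and $\gamma_{ba}$ is flat. Otherwise \eqref{eqn:hh} gives $|Q_\theta^\infty(h_a,h_b)|<2\A$, and then $h_a,h_b$ span a negative definite plane.

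Second, for $a<b<c$ in $\mathcal I$, the arcs $\gamma_{ab},\gamma_{bc},\gamma_{ca}$ are not all flat. Otherwise the Gram matrix of $h_a,h_b,h_c$ is $-2\A$ times
\[
\begin{pmatrix}1&1&e^{i\theta}\\1&1&1\\e^{-i\theta}&1&1\end{pmatrix}.
\]
This matrix has trace $3$ and determinant $2\cos\theta-2<0$. So it has two positive eigenvalues, which again gives a negative definite plane.

Among the flat arcs $\gamma_{ab}$ with $a,b\in\mathcal I$, choose one which is maximal under inclusion. Suppose that $\Gamma_c$ is not one of its sides, for some $c\in\mathcal I$. By maximality, $\gamma_{ac}$ and $\gamma_{cb}$ are not flat. By the first consequence, $\gamma_{ca}$ and $\gamma_{bc}$ are flat, which contradicts the second.

\emph{Step 2.} Relabel cyclically so that the sides of this flat arc are $\Gamma_1,\ldots,\Gamma_r$, where $r\ge\max(2,\iota-1)$. Now take $d_a=u_a$ for $a\le r$ and $d_a=\nu_{E(a)}$ for $a>r$, and choose $\theta$ anew from Lemma~\ref{lem:count}. We apply that lemma with $U=\C h_1$.

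By Lemma~\ref{lem:flat}, for $a,b\le r$ we have $\omega(u_a,u_b)=0$ and $\langle z(s_b)-z(s_1),u_b\rangle=0$. So by \eqref{eqn:null} and \eqref{eqn:he}, the form vanishes on $Z_0=\op{span}(e_1,\ldots,e_r)$, and $Z_0$ is orthogonal to $h_1$. Thus $r+1\le\iota$, which forces
\[
r=\iota-1,\qquad\iota\ge3.
\]
Consequently no larger subspace of $\op{span}(e_1,\ldots,e_k)$ is both null and orthogonal to $h_1$.

It follows that no facet is assigned two indices $a>b>r$. If one were, then $e_a-e_b$ would be null by \eqref{eqn:null} and orthogonal to $h_1$ by \eqref{eqn:he}. It would also be orthogonal to $Z_0$, because its path vanishes on $I_1,\ldots,I_r$. So we could add it to $Z_0$.

Next, a facet $E'$ containing $F(u_1)$ or $F(u_2)$ is assigned no index $a>r$. Indeed, $E'$ contains $\Gamma_1,\ldots,\Gamma_r$ by Lemma~\ref{lem:flat}. Hence $z(s_1)\in E'$, and $\omega(u_b,\nu_{E'})=0$ for $b\le r$. By \eqref{eqn:null} and \eqref{eqn:he}, we could add such an $e_a$ to $Z_0$. There are at least two such facets $E'$, because $u_1\ne u_2$.

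Altogether $k\le r+(m-2)=m+\iota-3$. Since $\iota\ge3$, this is at most $m(\iota-2)$, a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

On $\R^4$ we use coordinates $z_1=(x_1,y_1)$ and $z_2=(x_2,y_2)$.

\subsection{Two examples in dimension four}

\begin{example}
\label{ex:unbalanced}
Let $g(x,y)=\max(|x|,2|y|)$ and $X=\{g(z_1)+g(z_2)\le1\}$. Let $\zeta(t)$ traverse the rectangle $\{g=1/2\}$ with velocity $J\nabla g$. It spends time $1/2$ on each side, with speeds alternating between $1$ and $2$. For $0<\phi<1/2$, the loop $(\zeta(t),\zeta(t-\phi))$ is a Type 1 orbit with eight sides, and its length is $3\sqrt2+(4\sqrt5-6\sqrt2)\phi$. The length depends on $\phi$, so by Theorem~\ref{thm:cs}(i) none of these orbits is a limit of Reeb orbits on the smoothings.
\end{example}

\begin{example}
\label{ex:lagrangian}
Let $X=\{|x_1|+|x_2|\le1,\ |y_1|+|y_2|\le1\}$. The curve $Y_\epsilon\cap\{z_2=0\}$ is a Reeb orbit. It converges to a square whose four sides run through the interiors of Lagrangian $2$-faces. Along this orbit, $S$ is the projection to the $x$-plane, the projection to the $y$-plane, or the identity. So $\Phi$ is the direct sum of two copies of one path in $\op{Sp}(2)$, under which $Ju$ makes one full turn. Thus $\rho=2$, while the square has $\rho_\comb=1$.
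\end{example}

\subsection{Orbits with many sides}
\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:cs}, it suffices to find a balanced Type 1 orbit with $\rho_\comb\le R$ and enough sides.

\emph{Step 1.} Suppose that $N\le2$. Let $X$ be the product of an $M$-gon in the $z_1$-plane with $[-1,1]^{2n-2}$, so that $m=M+4n-4$. Let $\gamma$ go $N$ times around the boundary of the polygon, with the other coordinates zero. It has $NM$ sides, and it is balanced because $V(\gamma)$ consists of translations. Its model path acts only on the $z_1$-plane, where $Ju$ makes $N$ turns. So $\rho_\comb=N\le R$ by Proposition~\ref{prop:model}.

\emph{Step 2.} Suppose that $N\ge3$ and $n=2$. We construct the polytope and the orbit. In the $z_1$-plane, inscribe $M$ equal chords in the quarter of the circle $|z_1|=\delta$ running from $(-\delta,0)$ to $(0,-\delta)$. Let $D$ be the convex hull of these chords and the origin. In the $z_2$-plane, let $q_l$, $l\in\Z/N$, be the vertices of a regular $N$-gon centered at the origin, in counterclockwise order. For small $\beta>0$, put
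\[
r_l=(1+\beta)\frac{q_{l-1}+q_l}2,\qquad v_l=r_l-q_{l-1},\qquad v_l'=q_l-r_l.
\]
The points $q_l$ and $r_l$ are the vertices of a convex $2N$-gon $D'$.

Define $X$ by the $M$ inequalities on $z_1$ given by the chords, together with the $2N$ inequalities
\begin{equation}
\label{eqn:facets}
\delta x_1+\omega(z_2-r_l,v_l)\le0,\qquad\delta y_1+\omega(z_2-r_l,v_l')\le0.
\end{equation}
Summing over $l$ bounds $x_1$ and $y_1$ from above. The chords then bound $z_1$, and \eqref{eqn:facets} bounds $z_2$. So $X$ is a polytope. It contains $0$ in its interior, and it contains $D\times D'$, on which each summand in \eqref{eqn:facets} is nonpositive.

The Reeb directions of the hyperplanes in \eqref{eqn:facets} are $((0,\delta),v_l)$ and $((-\delta,0),v_l')$. Define $\gamma$ as follows. For $l=1,\ldots,N$, it follows the two segments
\[
((0,-\delta),q_{l-1})\longrightarrow((0,0),r_l)\longrightarrow((-\delta,0),q_l),
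\]
and then follows the $M$ chords with $z_2=q_l$. At each corner exactly two of the defining inequalities are equalities, and \eqref{eqn:positive} holds. Thus $X$ has $M+2N$ facets, and $\gamma$ is a Type 1 orbit with $N(M+2)$ sides.

\emph{Step 3.} We compute the rotation number. By Proposition~\ref{prop:model} and (I3), $\rho_\comb$ is a continuous function of a sequence of unit vectors satisfying \eqref{eqn:positive}, and modulo $\Z$ it is the rotation number of the return map $A$. We deform the sequence of normals of $\gamma$ by first letting $\beta\to0$, so that $v_l=v_l'$, and then replacing $v_l$ by $tv_l$ for $t\in[0,1]$. Condition \eqref{eqn:positive} holds throughout. At $t=0$ we have $\rho_\comb=N$, as in Step 1.

For the chord facets, identify $W_a$ with the $z_2$-plane. The transition maps between them are then the identity. The first and last chords have normals $(-1,-\kappa)$ and $(-\kappa,-1)$, where $\kappa=\tan(\pi/(4M))$. Let $\zeta$ be a vector in the $z_2$-plane, and put $g=\omega(\zeta,tv_l)$. This number is unchanged when multiples of $v_l$ are added to $\zeta$. Transport $\zeta$ along the $l$th pair of facets \eqref{eqn:facets}. At the three successive corners, the tangent vector has $z_1$ component
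\[
\frac g\delta(-1,\kappa),\qquad\frac g\delta(-1,-1),\qquad\frac g\delta(\kappa,-1).
\]
So on each of the two facets we add $-(1+\kappa)g/\delta^2$ times the Reeb direction. The resulting map is the shear
\[
A_l(\zeta)=\zeta-\frac{2(1+\kappa)t^2}{\delta^2}\,\omega(\zeta,v_l)\,v_l.
\]

Let $\Theta$ be the rotation by $2\pi/N$. Then $A_{l+1}=\Theta A_l\Theta^{-1}$, so
\[
A=A_N\cdots A_1=\Theta^N(\Theta^{-1}A_1)^N.
\]
This identity also holds in the universal cover of $\op{Sp}(2)$, if we lift the $A_l$ continuously from $t=0$ and give $\Theta$ rotation number $1/N$. There $\Theta^N$ is central with rotation number $1$. We have
\[
\op{tr}(\Theta^{-1}A_1)=2\cos\frac{2\pi}N-\frac{2(1+\kappa)t^2|v_1|^2}{\delta^2}\sin\frac{2\pi}N.
\]
This decreases with $t$, and for small $\delta$ it is less than $-2$ at $t=1$. So the rotation number of $\Theta^{-1}A_1$ moves from $-1/N$ to $-1/2$. At $t=1$, the map $A$ is hyperbolic and
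\[
\rho_\comb=N+1-\frac N2=\frac{N+2}2\le R.
\]
Both properties persist for small $\beta>0$, since a hyperbolic matrix has rotation number in $\frac12\Z$. In particular $\gamma$ is nondegenerate, and hence balanced.

\emph{Step 4.} If $N\ge3$ and $n>2$, take the product of the above polytope with $[-1,1]^{2n-4}$. This adds $4n-8$ facets. The orbit $\gamma\times\{0\}$ has the same $\rho_\comb$, and it is balanced because its only deformations are translations.
\end{proof}

\appendix

\section{Indices of symplectic paths}
\label{app}

Let $\Phi:[0,T]\to\op{Sp}(2n)$ be a path with $\Phi(0)=1$. If $\theta\in(0,2\pi)$ and $e^{i\theta}$ is not an eigenvalue of $\Phi(T)$, let $\mu_\theta(\Phi)\in\Z$ be Long's index of $\Phi$ at $e^{i\theta}$. This is the Maslov index of the graph of $\Phi$ relative to the graph of $e^{i\theta}$. The mean index $\widehat\mu(\Phi)$ is the limit of $1/l$ times the Conley-Zehnder index of the $l$th iterate of $\Phi$. For paths in $\op{Sp}(2)$, it is twice the usual rotation number. We use the following standard facts; see \cite{long,lz} for $\mu_\theta$ and \cite{rs,sz} for $\widehat\mu$.

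\begin{itemize}
\item[(I1)] The index $\mu_\theta$ is invariant under homotopies whose endpoints never have $e^{i\theta}$ as an eigenvalue. It is additive under direct sums, and it vanishes on the constant path.
\item[(I2)] Suppose that $\Phi$ is $C^1$, and that for each $t$ the form $x\mapsto\omega(\Phi(t)x,\Phi'(t)x)$ is positive definite on $\ker(\Phi(t)-e^{i\theta})$. Then $\mu_\theta(\Phi)=\sum_t\dim_\C\ker(\Phi(t)-e^{i\theta})$.
\item[(I3)] We have $\widehat\mu(\Phi)=\frac1{2\pi}\int_0^{2\pi}\mu_\theta(\Phi)\,d\theta$. The mean index is continuous in $\Phi$, and modulo $2$ it depends only on the conjugacy class of $\Phi(T)$. If $1$ is not an eigenvalue of $\Phi(T)$, then $\CZ(\Phi)=\mu_\theta(\Phi)$ for small $\theta>0$.
\item[(I4)] Extend $\Phi$ by $\Phi(t+T)=\Phi(t)\Phi(T)$, and let $L\subset\R^{2n}=\C^n$ be Lagrangian. Then $\pi\widehat\mu(\Phi)$ is the asymptotic increase per period of the argument of the complex determinant of a continuously varying basis of $\Phi(t)L$.
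\end{itemize}

The next lemma is the semidefinite version of a classical fact about Ekeland's index forms \cite[Ch.\ I]{ekeland}. We include the proof because our $S$ is neither continuous nor invertible.

\begin{lemma}
\label{lem:dual}
Let $S(t)$ be a measurable $T$-periodic family of orthogonal projections, and let $\Phi'=JS\Phi$ with $\Phi(0)=1$. If $e^{i\theta}\ne1$ is not an eigenvalue of $\Phi(T)$, then the form \eqref{eqn:Q} has $\ind_-(Q_\theta)=\mu_\theta(\Phi)$.
\end{lemma}

\begin{proof}
The domain of $Q_\theta$ is a Hilbert space with norm $\|\eta'\|_{L^2}$. On it, $B$ is represented by the compact self-adjoint operator $K$ given by $(K\eta)'=JS\eta$. So $\ind_-(Q_\theta)$ is the number of eigenvalues of $K$ greater than $1$. An eigenvector with eigenvalue $1/s$ is a twisted solution of $\eta'=sJS\eta$. If $\Phi_s$ is the path generated by $sS$, it follows that
\[
\ind_-(Q_\theta)=\sum_{0<s<1}\dim_\C\ker(\Phi_s(T)-e^{i\theta}).
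\]
The smooth path $s\mapsto\Phi_s(T)$ is homotopic to $\Phi$ with fixed endpoints. For $\eta=\Phi_sx$ we have $\frac d{dt}\omega(\eta,\partial_s\eta)=|S\eta|^2$, so the form in (I2) for this path is $\int_0^T|S\eta|^2dt$. If it vanishes on a twisted solution $\eta$, then $\eta$ is constant, and hence zero. Now apply (I1) and (I2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold} V. I. Arnold, \emph{The Sturm theorems and symplectic geometry}, Funct. Anal. Appl. {\bf 19} (1985), 251--259.

\bibitem{ao} S. Artstein-Avidan and Y. Ostrover, \emph{A Brunn-Minkowski inequality for symplectic capacities of convex domains}, Int. Math. Res. Not. (2008), rnn044.

\bibitem{ce} J. Chaidez and O. Edtmair, \emph{The Ruelle invariant and convexity in higher dimensions}, arXiv:2205.00935.

\bibitem{ch} J. Chaidez and M. Hutchings, \emph{Computing Reeb dynamics on four-dimensional convex polytopes}, J. Comput. Dyn. {\bf 8} (2021), 403--445; arXiv:2008.10111.

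\bibitem{clarke} F. Clarke, \emph{A classical variational principle for periodic Hamiltonian trajectories}, Proc. Amer. Math. Soc. {\bf 76} (1979), 186--188.

\bibitem{ekeland} I. Ekeland, \emph{Convexity methods in Hamiltonian mechanics}, Springer, 1990.

\bibitem{hk1} P. Haim-Kislev, \emph{On the symplectic size of convex polytopes}, Geom. Funct. Anal. {\bf 29} (2019), 440--463.

\bibitem{hk2} P. Haim-Kislev, \emph{Dynamical extensions of Zoll to nonsmooth convex bodies}, arXiv:2511.16644.

\bibitem{hko} P. Haim-Kislev and Y. Ostrover, \emph{A counterexample to Viterbo's conjecture}, arXiv:2405.16513.

\bibitem{long} Y. Long, \emph{Index theory for symplectic paths with applications}, Progress in Mathematics {\bf 207}, Birkh\"auser, 2002.

\bibitem{lz} Y. Long and C. Zhu, \emph{Maslov-type index theory for symplectic paths and spectral flow (II)}, Chinese Ann. Math. Ser. B {\bf 21} (2000), 89--108.

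\bibitem{mat} S. Matijevi\'c, \emph{Contact dynamics on Lipschitz hypersurfaces}, arXiv:2612.12231.

\bibitem{rs} J. Robbin and D. Salamon, \emph{The Maslov index for paths}, Topology {\bf 32} (1993), 827--844.

\bibitem{sz} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. {\bf 45} (1992), 1303--1360.

\end{thebibliography}

\end{document}
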